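\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Hyp}{{\mathbf H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Combinatorial Rigidity, Separating Simplices and C-Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the theorems of Tits and Ivanov for the $C$-complex of a pair $(G,H)$, where\\
1) $G$ is hyperbolic and $H$ is quasiconvex, or\\
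2) $G$ is any finitely generated group and $H$ is Morse, or\\
3) $G$ is relatively hyperbolic and $H$ is relatively quasiconvex.\\
If the complex is connected and no simplex separates it, then every abstract isomorphism onto another such complex comes from a quasi-isometry with uniform constants. Moreover, its automorphism group acts by isometries on a locally finite model of $G$. In the first two cases, a connected complex has these properties only if no simplex separates it. This settles Mj's question on automorphisms of $C$-complexes, and gives pattern rigidity for these pairs without any metric hypothesis. We deduce combinatorial forms of Mostow rigidity for rank one lattices and for Kleinian sphere packings.

\begin{center}
AMS subject classification = 20F67 (Primary), 20F65, 22E40, 52C26 (Secondary)
\end{center}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Combinatorial Rigidity and Statement of Results}

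This paper is about recovering a group from the way in which the conjugates of one subgroup intersect. For a quasiconvex subgroup $H$ of a hyperbolic group $G$, Mj \cite{Mj08} recorded this information in the {\em $C$-complex} $C(G,H)$. Its vertices are the cosets $gH$. Finitely many of them span a simplex when the corresponding conjugates $gHg^{-1}$ have infinite intersection. He proposed this complex as a coarse substitute for the Tits building. He also proved that a uniformly proper bijection between two families of cosets, that is, one which controls distances at all scales in both directions, comes from a quasi-isometry and gives an isomorphism of $C$-complexes.

In Mostow's proof of higher rank rigidity \cite{Mos73}, this corresponds to the passage from the geometry to the building. The way back is Tits' theorem \cite{Tit74}. Our subject is the way back for $C$-complexes:

\smallskip
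{\it When does an abstract isomorphism of $C$-complexes come from a quasi-isometry? When does it come from an isometry?}
\smallskip

Two versions of this problem close \cite{Mj08}.
\begin{enumerate}
\item[(Q1)] For connected $C(G,H)$, must $\Aut C(G,H)$ be commensurable with $G$?
\item[(Q2)] Can every uniformly proper self-bijection of $G/H$ be realized by an isometry?
\end{enumerate}
The second is a form of the {\em pattern rigidity} problem of Mosher, Sageev and Whyte \cite{MSW11}. The closest earlier results known to us are the following.\\
1) Pattern rigidity holds for uniform lattices in $\Hyp^n$, $n\ge3$, by work of Schwartz \cite{Sch97}, Biswas--Mj \cite{BM12} and Biswas \cite{Bis12}. These proofs start from a quasiconformal map and differentiate it.\\
2) Pattern preserving homeomorphisms are rigid for filling curves on surfaces (see Kapovich--Kleiner \cite{KK00}) and for suitable line patterns in free groups (Cashen--Macura \cite{CM11}). Mj \cite{Mj12} proved this for filling codimension one subgroups of Poincar\'e duality groups, under a bound on conformal dimension.\\
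3) Ha\"{\i}ssinsky and Luo \cite{HL26} classified the topologically rigid geometrically finite limit sets in $S^2$.\\
4) Fioravanti \cite{Fio20} proved a version of Ivanov's theorem \cite{Iva97} for contact graphs of CAT(0) cube complexes.\\
5) Rafi--Schleimer \cite{RS11}, and Russell in the appendix to \cite{GHPS}, lift quasi-isometries of curve graphs and their hierarchically hyperbolic analogues to the group. They use that these graphs are coarsely one-ended, which we do not assume of $C$-complexes.\\
6) Abbott and Mart\'{\i}nez-Pedroza \cite{AMP24} studied the complex for arbitrary group pairs, in the direction from quasi-isometries to simplicial maps.

\smallskip

We show that one combinatorial condition decides the matter. Call a complex {\bf prime} if it is connected and stays connected when the vertices of any one simplex are deleted. The word is borrowed from the theory of simplicial decompositions of graphs \cite{Die90}. Morse subgroups generalize quasiconvex subgroups to arbitrary finitely generated groups. {\bf All Morse or quasiconvex subgroups below are infinite and of infinite index.} Precise definitions are in Sections 1.2 and 1.3.

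\medskip
{\bf Theorem \ref{main}:} {\it Let $H_i$ be a Morse subgroup of a finitely generated group $G_i$ ($i=1,2$), with $C(G_1,H_1)$ prime. There is a constant $K$ such that every isomorphism $C(G_1,H_1)\to C(G_2,H_2)$ is induced by a $K$-quasi-isometry. If an isomorphism exists, then $G_1$ and $G_2$ act properly and cocompactly on the same connected locally finite graph.}

\medskip
{\bf Theorem \ref{char}:} {\it Let $H$ be Morse in $G$, with $C=C(G,H)$ connected. The following are equivalent.\\
1) $C$ is prime.\\
2) For some $K$, every automorphism of $C$ is induced by a $K$-quasi-isometry.\\
3) $\Aut C$ is locally compact.\\
4) $\Aut C$ is locally compact, contains the image of $G$ as a uniform lattice, and is realized by isometries of a locally finite graph.}

\medskip
A connected $C$-complex is automatically prime if $G$ has property FA, for instance if $G$ is Kazhdan. The same holds if $G$ is the group of a closed aspherical $n$-manifold and $H$ has cohomological dimension at most $n-2$ (Corollary \ref{auto}). Whenever the complex is prime, (4) answers (Q2) affirmatively, with one model space serving for all maps.

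The answer to (Q1) is negative in general. It fails for some closed hyperbolic manifolds in each dimension, and for a hyperbolic group with property FA (Section 3.6). For closed negatively curved manifolds we determine exactly when it is positive.

\medskip
{\bf Theorem \ref{sphere}:} {\it Let $G$ be a hyperbolic group whose boundary is a sphere, and let $H$ be quasiconvex with $C=C(G,H)$ connected. If $C$ is prime and $H$ is the full stabilizer of its limit set, then the image of $G$ has finite index in $\Aut C$. Otherwise $\Aut C$ is uncountable.}

\medskip
For general $G$ with boundary of dimension at least four, the last step of this proof uses the recent preprint \cite{OAI26} proving the Hilbert--Smith conjecture. None of the other theorems stated here depends on it.

The method also applies to subgroups whose $C$-complex is not connected, such as malnormal ones. Unless a group splits, the control at all scales assumed in \cite{Mj08} follows from control at a single scale. In the next statement one may take $\GG_i$ to be the graph joining cosets at distance one.

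\medskip
{\bf Theorem \ref{scale}:} {\it Let $H_i$ be Morse in $G_i$, and suppose that $G_i$ does not split over a subgroup virtually contained in $H_i$. Let $\GG_i$ be a connected $G_i$-invariant graph on $G_i/H_i$. For each $D$ there is $K$ such that, if a bijection $\phi:G_1/H_1\to G_2/H_2$ and its inverse send adjacent vertices to cosets at distance at most $D$, then $\phi$ is induced by a $K$-quasi-isometry.}

\medskip
For relatively hyperbolic groups the $C$-complex is the nerve of a family of limit sets, and it can be infinite dimensional. Theorem \ref{relhyp} proves the same rigidity for prime complexes in this setting, by a dynamical argument. It has two geometric consequences.

\medskip
{\bf Theorem \ref{mostow}:} {\it Let $G_i$ be a lattice, uniform or not, in the isometry group of a rank one symmetric space $X_i\neq\Hyp^2$ of noncompact type. Let $\LL_i$ be a pattern for $G_i$, with $C(\LL_1)$ prime. Then every isomorphism $C(\LL_1)\to C(\LL_2)$ is induced by an isometry $X_1\to X_2$.}

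\medskip
{\bf Theorem \ref{packing}:} {\it Suppose that two Kleinian sphere packings of $S^n$, $n\ge3$, have $3$-connected tangency graphs. Then every isomorphism between these graphs is induced by a M\"obius transformation.}

\medskip
The main step is to show that a sequence of isomorphisms can pull two vertices apart only by opening up the complex along a simplex. The idea of bounding distances by means of detours is also behind \cite{RS11} and Bowditch's fine graphs \cite{Bow12}. We do not settle (Q2) for all subgroups; the malnormal case in particular is left open.

\subsection{Cosets and Morse Subgroups}

Every group $G$ comes with a finite symmetric generating set, a Cayley graph $\Gamma$ and a word metric $d$. We write $N_r$ for closed $r$-neighborhoods.

A {\bf coset system} is a $G$-set $V$ with finitely many orbits. After choosing orbit representatives, we regard each $v\in V$ as a left coset in $G$. For a finite set $F\subset V$, let $G_F$ be its pointwise stabilizer, and put
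$$X_r(F)=\{x\in G: d(x,v)\le r \text{ for all } v\in F\}.$$
We call $F$ a {\bf base} if $G_F$ is finite. The group $\Sym(V)$ carries the topology of pointwise convergence. It is Polish, and a closed subgroup is compact exactly when all its orbits are finite.

\begin{defn}
A bijection $\phi:V_1\to V_2$ between coset systems for $G_1,G_2$ is {\bf induced by a $K$-quasi-isometry} if there is a $(K,K)$-quasi-isometry $q:G_1\to G_2$ such that $q(v)$ and $\phi(v)$ are at Hausdorff distance at most $K$ for all $v\in V_1$.
\end{defn}

\begin{lemma}\label{finite}
For each $r$ there are numbers $\nu(r)$ and $b(r)$ such that\\
1) at most $\nu(r)$ elements of $V$ lie within $r$ of any given $x\in G$;\\
2) $X_r(F)$ has diameter at most $b(r)$ for every base $F$.
\end{lemma}

\begin{pf}
For (1), translate $x$ to $1$ and use that balls are finite. For $x\in X_r(F)$, the map $v\mapsto x^{-1}v$ sends $F$ into the finite set of cosets within $r$ of $1$. If $x$ and $y$ give the same map, then $yx^{-1}\in G_F$. So $X_r(F)$ is finite when $F$ is a base. By (1), up to translation there are only finitely many $F$ with $X_r(F)\ne\emptyset$. This gives (2).
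\end{pf}

A path is a {\em $\lambda$-quasigeodesic} if the length of each subpath is at most $\lambda$ times the distance between its ends. A set $A\subset\Gamma$ is {\bf Morse}, with gauge $M$, if for all $\lambda$ and $r$ each $\lambda$-quasigeodesic with ends in $N_r(A)$ lies in $N_{M(\lambda,r)}(A)$. Strongly quasiconvex subgroups \cite{Tra19} are Morse. In a hyperbolic group, Morse means quasiconvex.

For the rest of this subsection, $H$ is Morse with gauge $M$, $V=G/H$ and $r_0=M(3,0)$. The next two lemmas are standard in substance; compare \cite{GMRS,Mj08,Tra19}. We prove them because it is important later that $r_0$ does not depend on $r$.

\begin{lemma}\label{tripod}
Let $\gamma$ be a $\lambda$-quasigeodesic and let $z$ be a point of $\gamma$ nearest to $p$. Then a geodesic $[p,z]$ followed by a subpath of $\gamma$ starting at $z$ is a $(2\lambda+1)$-quasigeodesic.
\end{lemma}

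\begin{pf}
For $a\in[p,z]$ and $b\in\gamma$ we have $d(a,z)\le d(a,b)$, and hence $d(z,b)\le2d(a,b)$.
\end{pf}

\begin{lemma}\label{morse}
1) If a geodesic has both ends in $N_r(v)$, where $v\in V$, then its points at distance at least $4r$ from both ends lie in $N_{r_0}(v)$.\\
2) If $d(v_{i-1},v_i)\le D$ for $1\le i\le k$, then $v_0\cup\dots\cup v_k$ is Morse, with gauge depending only on $D$ and $k$.\\
3) If $k$ cosets are pairwise within $D$, then some point is within $R(D,k)$ of all of them.\\
4) If $F\subset V$ is finite and $G_F$ is infinite, then $X_{r_0}(F)\neq\emptyset$.
\end{lemma}

\begin{pf}
(1) Let the geodesic be $[x,y]$; we may assume its length is at least $8r$. Choose $a,b\in v$ within $r$ of $x,y$, and let $x',y'\in[x,y]$ be nearest to $a,b$. Then $d(x,x')$ and $d(y,y')$ are at most $2r$, so $L=d(x',y')\ge4r$. The path $[a,x']\cup[x',y']\cup[y',b]$ contains the points in question. It is a $3$-quasigeodesic: for subpaths running from the first leg to the last, use $L+2r\le3(L-2r)$, and for the others use Lemma \ref{tripod}.

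(2) We induct on $k$. Put $A=v_0\cup\dots\cup v_{k-1}$ and choose $p\in A\cap N_D(v_k)$. It suffices to treat a $\lambda$-quasigeodesic $\gamma$ from $N_r(A)$ to $N_r(v_k)$. Cut $\gamma$ at a point nearest to $p$. By Lemma \ref{tripod}, one half lies on a $(2\lambda+1)$-quasigeodesic with ends in $N_r(A)$. The other half lies on one with ends in $N_{r+D}(v_k)$.

(3) This is clear for $k\le2$. For $k\ge3$ and $i=1,2,3$, choose $x_i$ within $R'=R(D,k-1)$ of every coset except possibly the $i$th. Let $m\in[x_2,x_3]$ be nearest to $x_1$. Any two of the $x_i$ are joined by a $3$-quasigeodesic through $m$. Each coset is within $R'$ of two of the $x_i$, and so is within $M(3,R')$ of $m$.

(4) Choose an integer $r$ with $1\in X_r(F)$. Then $G_F\subset X_r(F)$. Take $g\in G_F$ with $d(1,g)\ge8r$, and apply (1) to a geodesic $[1,g]$ and each $v\in F$.
\end{pf}

\subsection{Patterns and Prime C-Complexes}

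For $H$ Morse in $G$, the complex $C(G,H)$ has vertex set $G/H$. Its simplices are the finite sets that are not bases. By Lemma \ref{morse}(4),
\begin{equation}\label{height}
\text{a simplex has at most $h:=\nu(r_0)$ vertices, and these are pairwise within $2r_0$.}
\end{equation}

Now let $G$ be non-elementary and relatively hyperbolic. We use the following standard facts \cite{Bow12,Tuk98}. The group acts properly on a proper hyperbolic geodesic space $X$, and as a minimal convergence group on $Z=\partial X$. The action on pairs of distinct points of $Z$ is cocompact. There is an invariant family of disjoint open horoballs, centered at the parabolic points, with finitely many orbits and cocompact complement. The stabilizer $G_p$ of a parabolic point $p$ acts properly discontinuously and cocompactly on $Z\setminus\{p\}$. Hyperbolic groups are the case with no parabolic points.

\begin{defn}
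A {\bf pattern} is the set $\LL$ of all translates of the limit sets of finitely many subgroups, subject to two conditions. Each member is a proper subset of $Z$ with at least two points. For each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$.

The complex $C(\LL)$ has vertex set $\LL$. A possibly infinite subset of $\LL$ is a simplex if its members have a common point.
\end{defn}

The second condition holds for relatively quasiconvex subgroups \cite{GP16}. By compactness, a set is a simplex if all its finite subsets are. A pattern is a coset system, and each member is the limit set of its stabilizer. If $G$ is hyperbolic, these stabilizers are quasiconvex. In that case cosets of a quasiconvex $H$ span a simplex of $C(G,H)$ exactly when their limit sets have a common point \cite{Mj08}. So the two complexes agree when $H$ is the stabilizer of its limit set.

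\begin{lemma}\label{pattern}
1) Every nonempty open subset of $Z$ contains a member of $\LL$. Consequently a homeomorphism defined on $Z$ is determined by the images of the members of $\LL$.\\
2) Two disjoint members of $\LL$ form a base.
\end{lemma}

\begin{pf}
Fixed point pairs of loxodromic elements are dense in $Z\times Z$. For (1), apply to some $\Lambda\in\LL$ a high power of a loxodromic with attracting point in the open set and repelling point outside $\Lambda$. Thus each point of $Z$ is a Hausdorff limit of members of $\LL$.

For (2), an infinite subgroup contains a convergence sequence. Its attracting point lies in every closed invariant set with at least two points.
\end{pf}

For a graph or complex $C$ and a set $S$ of vertices, $C\setminus S$ denotes the graph induced on the remaining vertices. Thus $C$ is prime if $C\setminus\sigma$ is connected for every simplex $\sigma$, including the empty one.

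\section{Separation in C-Complexes}

In this section $H$ is a Morse subgroup of $G$ and $V=G/H$.

\subsection{Separating Sets and Splittings}

A subgroup is {\em virtually contained} in $H$ if it has a finite index subgroup conjugate into $H$. Splittings are always nontrivial.

\begin{lemma}\label{valence}
In a connected $G$-invariant graph on $V$, every vertex has infinite valence.
\end{lemma}

\begin{pf}
Otherwise the graph is locally finite. Then each finite subset of $V$ is fixed by a finite index subgroup of $H$, and so is a simplex. This contradicts (\ref{height}).
\end{pf}

\begin{theorem}[Dunwoody--Kr\"on \cite{DK15}]\label{dk}
Let a group act vertex-transitively on a connected graph in which two rays are separated by a finite set of vertices. Then the group splits over a subgroup that has a finite index subgroup fixing a vertex.
\end{theorem}

\begin{prop}\label{nosplit}
Suppose that $G$ does not split over a subgroup virtually contained in $H$. Then no finite set separates a connected $G$-invariant graph on $V$.
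\end{prop}

\begin{pf}
By Lemma \ref{valence}, each component of the complement of a finite set contains a ray. Apply Theorem \ref{dk}.
\end{pf}

\begin{cor}\label{auto}
A connected complex $C(G,H)$ is prime in each of these cases.\\
1) $G$ has property FA.\\
2) $G$ is a $PD(n)$ group and $\operatorname{cd}H\le n-2$.\\
3) $G$ is a $PD(n)$ group, $H$ is a $PD(n-1)$ group, and $G$ does not split over a subgroup commensurable with $H$.
\end{cor}

\begin{pf}
We check the hypothesis of Proposition \ref{nosplit}. Case (1) is immediate. An infinite index subgroup of a $PD(m)$ group has cohomological dimension less than $m$ \cite{Str77}. So if a $PD(n)$ group splits over $E$, the Mayer--Vietoris sequence gives $\operatorname{cd}E\ge n-1$. Suppose that $E$ is virtually contained in $H$. This is impossible in case (2). In case (3) it forces $E$ to be commensurable with a conjugate of $H$.
\end{pf}

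Connected $C$-complexes exist in every one-ended hyperbolic group. Take generators $s_1,\dots,s_k$ and an element $a$ of infinite order. For sufficiently large and divisible $N$, ping-pong shows that $a^N$ and the $s_ia^Ns_i^{-1}$ generate a quasiconvex free subgroup $H$. Each $s_iH$ is equal or adjacent to $H$, so $C(G,H)$ is connected. Hence every closed negatively curved manifold of dimension at least three, and every infinite Kazhdan hyperbolic group, gives rise to prime $C$-complexes.

\subsection{Twisting along a Simplex}

\begin{prop}\label{twist}
Suppose that $C=C(G,H)$ is connected but not prime. Then the pointwise stabilizer in $\Aut C$ of any finite set $F$ has an infinite orbit. In particular $\Aut C$ is uncountable and is not locally compact.
\end{prop}

\begin{pf}
Let $\sigma$ be a separating simplex. The infinite group $E=G_\sigma$ permutes the components of $C\setminus\sigma$. These components are infinite by Lemma \ref{valence}. Every simplex of $C$ lies in $\sigma\cup W$ for some component $W$. So if elements $e_W\in E$ are chosen such that $W\mapsto e_WW$ permutes the components, then the map equal to $e_W$ on each $\sigma\cup W$ is an automorphism of $C$.

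Enlarge $F$ so that it is connected. A group is not a finite union of cosets of infinite index subgroups \cite{Neu54}, so some translate of $F$ misses $\sigma$. We may therefore assume that $F$ lies in a component $W_0$.

Suppose that the $E$-orbit of $W_0$ is infinite, and fix $W_1\ne W_0$ in it. We can interchange $W_1$ with any third component in the orbit, leaving all other vertices fixed. These automorphisms fix $F$ and give a vertex of $W_1$ infinitely many images.

Otherwise the stabilizer $E_0$ of $W_0$ in $E$ is infinite. Let $e\in E_0$ act as the identity on $W_0$ and as itself on the other components. Any $h+1$ vertices in those components form a base, so one of them has an infinite $E_0$-orbit.

Thus no neighborhood of the identity in $\Aut C$ is compact. A Polish group that is not discrete is uncountable.
\end{pf}

\subsection{Degeneration along a Simplex}

The next proposition says that separating simplices are the only source of flexibility. No group is assumed to act on its domain.

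\begin{prop}\label{key}
Let $\GG$ be a countable connected graph. Let $\phi_n$ be injections of its vertex set into $V$ that send adjacent vertices to cosets at distance at most $D$. Suppose that $\ell_n=d(\phi_nv,\phi_nw)\to\infty$ for two vertices $v,w$. Then $v$ and $w$ lie in different components of $\GG\setminus S$, for some finite set $S$ such that $\phi_n(S)$ is a simplex of $C(G,H)$ for infinitely many $n$.
\end{prop}

\begin{pf}
Let $\gamma_n:[0,1]\to\Gamma$ be a shortest geodesic from $\phi_nv$ to $\phi_nw$, of constant speed $\ell_n$. For a vertex $u$ and an integer $R\ge0$, let $I_n(u,R)$ be the convex hull of
$$\{t\in[0,1]: d(\gamma_n(t),\phi_nu)\le R\}.$$
There are countably many pairs $(u,R)$. Pass to a diagonal subsequence such that, for each pair, $I_n(u,R)$ either converges to a compact interval $I(u,R)$ or is eventually empty. In the second case put $I(u,R)=\emptyset$. Choose $t\in(0,1)$ that is not an endpoint of any $I(u,R)$, and define
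$$S=\{u: t\in I(u,R)\text{ for some }R\}.$$

\noindent{\bf Claim 1:} $S$ separates $v$ from $w$.

Since $\gamma_n$ is shortest, $I(v,R)=\{0\}$ and $I(w,R)=\{1\}$. So $v,w\notin S$. Let $v=u_0,\dots,u_k=w$ be a path in $\GG$. By Lemma \ref{morse}(2), there is $R$, independent of $n$, such that $\gamma_n$ lies in the $R$-neighborhood of $\bigcup_i\phi_nu_i$. For some $i$ we then have $t\in I_n(u_i,R)$ for infinitely many $n$. Hence $u_i\in S$.

\smallskip
\noindent{\bf Claim 2:} $S$ is finite, and $\phi_n(S)$ is a simplex for large $n$.

Let $F\subset S$ be finite. For each $u\in F$, the point $t$ is interior to some $I(u,R_u)$. So there is $\epsilon>0$ with $[t-2\epsilon,t+2\epsilon]\subset I_n(u,R_u)$ for all $u\in F$ and large $n$. Once $\epsilon\ell_n\ge4\max_uR_u$, Lemma \ref{morse}(1) gives
$$\gamma_n([t-\epsilon,t+\epsilon])\subset\bigcap_{u\in F}N_{r_0}(\phi_nu).$$
Therefore the diameter of $X_{r_0}(\phi_nF)$ tends to infinity. As $\phi_n$ is injective, Lemma \ref{finite}(1) gives $|F|\le\nu(r_0)$. Thus $S$ is finite, and we may take $F=S$. By Lemma \ref{finite}(2), $\phi_n(S)$ is not a base for large $n$.
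\end{pf}

\section{Combinatorial Rigidity}

\subsection{Bounded Families and Quasi-isometries}

Let $V_i$ be a coset system for $G_i$. Let $\Omega$ be a set of bijections $V_1\to V_2$ that is closed under composition with elements of $G_1$ and $G_2$. We call $\Omega$ {\bf bounded} if, for every finite $F\subset V_1$, the restrictions $\phi|_F$ with $\phi\in\Omega$ form finitely many $G_2$-orbits. The two propositions of this subsection are variants of the \v{S}varc--Milnor lemma.

\begin{prop}\label{sm}
Suppose that $\Omega$ and $\Omega^{-1}$ are bounded. Suppose also that there are bases $F_i\subset V_i$ such that $\phi(F_1)$ and $\phi^{-1}(F_2)$ are bases for all $\phi\in\Omega$. Then there is $K$ such that each $\phi\in\Omega$ is induced by a $K$-quasi-isometry.
\end{prop}

\begin{pf}
Choose representatives $\alpha_1,\dots,\alpha_m$ for the $G_2$-orbits of restrictions to $F_1$. Call $\psi\in\Omega$ {\em normalized} if $\psi|_{F_1}$ is one of the $\alpha_j$. Then
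\begin{equation}\label{norm}
\text{normalized maps have finitely many restrictions to each finite $F\subset V_1$.}
\end{equation}
To see this, assume $F\supset F_1$. The restrictions lie in finitely many $G_2$-orbits. Two in the same orbit that extend the same $\alpha_j$ differ by an element of the finite stabilizer of $\alpha_j(F_1)$. We normalize $\Omega^{-1}$ in the same way, using $F_2$.

Fix $\phi\in\Omega$. For $g\in G_1$, choose $q(g)\in G_2$ such that $\psi_g=q(g)^{-1}\phi g$ is normalized. Define $q':G_2\to G_1$ in the same way from $\phi^{-1}$. All finite sets below are independent of $\phi$ and $g$.

For a generator $s$ of $G_1$ we have
$$\psi_{gs}=\big(q(gs)^{-1}q(g)\big)\,\psi_g\,s .$$
By (\ref{norm}), $\psi_gs|_{F_1}$ is one of finitely many maps, each with a base as its image. The element $q(gs)^{-1}q(g)$ carries this map to some $\alpha_j$, so it lies in a finite set. Thus $q$ is uniformly Lipschitz, and so is $q'$.

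Put $g'=q'(q(g))$. The map $\psi'=g'^{-1}\phi^{-1}q(g)$ is normalized, and $\psi'\psi_g$ is the permutation $g'^{-1}g$ of $V_1$. Applying (\ref{norm}) twice, we see that $g'^{-1}g$ sends the base $F_1$ into a finite set. Hence $g'^{-1}g$ lies in a finite subset of $G_1$. So $q'q$, and symmetrically $qq'$, is uniformly close to the identity. Therefore $q$ is a quasi-isometry with uniform constants.

Finally let $g$ lie in the coset $v$. Then $g^{-1}v$ is one of the chosen orbit representatives, and $q(g)^{-1}\phi(v)=\psi_g(g^{-1}v)$ lies in a finite set. So $q(v)$ lies in a uniform neighborhood of $\phi(v)$. The same statement for $q'$ gives the reverse inclusion.
\end{pf}

Let $V$ be a coset system for $G$, and let $P\le\Sym(V)$ contain the image of $G$. We say that $P$ is {\bf realized by isometries} of a connected locally finite graph $Y$ if two conditions hold. First, $P$ acts continuously and properly on $Y$, and the induced action of $G$ is proper and cocompact. Second, there are subsets $J_v\subset Y$, for $v\in V$, with $\phi J_v=J_{\phi v}$ for all $\phi\in P$, such that $J_v$ is at uniformly bounded Hausdorff distance from the image of the coset $v$ under an orbit map $G\to Y$.

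\begin{prop}\label{model}
Suppose that $P$ is closed and bounded, and that there is a base $F$ all of whose $P$-images are bases. Then $P$ is locally compact, contains the image of $G$ as a uniform lattice, and is realized by isometries of a locally finite graph.
\end{prop}

\begin{pf}
Enlarge $F$ so that it meets every $G$-orbit, and order it as a tuple $y_0$. By (\ref{norm}), the open subgroup $P_F$ has finite orbits and is therefore compact. On the set of tuples $Y=Py_0\cong P/P_F$, the group $G$ acts with finite stabilizers and finitely many orbits. So its image is a uniform lattice in $P$.

Join $y_0$ to $sy_0$ for each generator $s$, and to a representative of each $G$-orbit in $Y$. Take all $P$-translates of these edges. The resulting graph is connected. By boundedness it has finitely many $G$-orbits of edges, so it is locally finite.

Let $J_v$ be the set of tuples in which $v$ occurs. It is nonempty, and $\phi J_v=J_{\phi v}$. Two tuples in one $G$-orbit that have $v$ in the same position differ by an element of $G_v$. So $G_v$ has finitely many orbits on $J_v$. Since $V$ has finitely many $G$-orbits, the bound on Hausdorff distances follows.
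\end{pf}

\subsection{Morse Subgroups}

\begin{theorem}\label{main}
Let $H_i$ be a Morse subgroup of a finitely generated group $G_i$ ($i=1,2$), with $C(G_1,H_1)$ prime. There is a constant $K$ such that every isomorphism $C(G_1,H_1)\to C(G_2,H_2)$ is induced by a $K$-quasi-isometry. If an isomorphism exists, then $G_1$ and $G_2$ act properly and cocompactly on the same connected locally finite graph.
\end{theorem}

\begin{pf}
Write $C_i=C(G_i,H_i)$, and let $\Omega$ be the set of isomorphisms $C_1\to C_2$. We may assume that it is nonempty, so that $C_2$ is prime too. By (\ref{height}), each $\phi\in\Omega$ sends adjacent vertices to uniformly close cosets.

Suppose that $d(\phi_nv,\phi_nw)\to\infty$ for some $\phi_n\in\Omega$. Proposition \ref{key} gives a set $S$ separating $C_1$ such that some $\phi_n(S)$ is a simplex. Then $S$ is itself a simplex, contradicting primality. Hence
$$\sup_{\phi\in\Omega}d(\phi v,\phi w)<\infty\quad\text{for all } v,w .$$
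Let $F$ be a finite set of vertices. By Lemma \ref{morse}(3), each $\phi|_F$ can be translated so that all its values meet a ball about $1$ whose radius depends only on $F$. So $\Omega$ is bounded, and by symmetry so is $\Omega^{-1}$. Isomorphisms preserve bases, so Proposition \ref{sm} gives the first statement.

The same argument shows that Proposition \ref{model} applies to $\Aut C_1$ and $\Aut C_2$. An isomorphism identifies these two topological groups. Both $G_i$ then map with finite kernel onto uniform lattices in $\Aut C_1$, and so act properly and cocompactly on its graph $Y$.
\end{pf}

\begin{theorem}\label{char}
Let $H$ be Morse in $G$, with $C=C(G,H)$ connected. The following are equivalent.\\
1) $C$ is prime.\\
2) For some $K$, every automorphism of $C$ is induced by a $K$-quasi-isometry.\\
3) $\Aut C$ is locally compact.\\
4) $\Aut C$ is locally compact, contains the image of $G$ as a uniform lattice, and is realized by isometries of a locally finite graph.
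\end{theorem}

\begin{pf}
We have just shown that (1) implies (2) and (4). Clearly (4) implies (3), and (3) implies (1) by Proposition \ref{twist}.

Assume (2). If $q$ induces $\phi$, then
\begin{equation}\label{basept}
d(q(1),\phi v)\le Kd(1,v)+2K\quad\text{for all } v .
\end{equation}
Let $\phi$ range over the pointwise stabilizer of a base $F$. By (\ref{basept}) and Lemma \ref{finite}(2), $q(1)$ stays in a finite set. By (\ref{basept}) and Lemma \ref{finite}(1), every vertex then has finitely many images. So this open subgroup is compact, which proves (3).
\end{pf}

For hyperbolic $G$, a uniformly proper self-bijection of $G/H$ is an automorphism of $C(G,H)$ by \cite{Mj08}. So (4) answers (Q2) whenever the complex is prime.

\begin{theorem}\label{scale}
Let $H_i$ be Morse in $G_i$, and suppose that $G_i$ does not split over a subgroup virtually contained in $H_i$. Let $\GG_i$ be a connected $G_i$-invariant graph on $G_i/H_i$. For each $D$ there is $K$ such that, if a bijection $\phi:G_1/H_1\to G_2/H_2$ and its inverse send adjacent vertices to cosets at distance at most $D$, then $\phi$ is induced by a $K$-quasi-isometry.
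\end{theorem}

\begin{pf}
Let $\Omega$ be the set of all such bijections. No finite set separates $\GG_1$ or $\GG_2$, by Proposition \ref{nosplit}. So Proposition \ref{key} and Lemma \ref{morse}(3) show, as before, that $\Omega$ and $\Omega^{-1}$ are bounded. By (\ref{height}), every sufficiently large finite set of cosets is a base. Apply Proposition \ref{sm}.
\end{pf}

\subsection{Relative Hyperbolicity and a Dynamical Argument}

Let $G$ be relatively hyperbolic, with $X$, $Z$ and a pattern $\LL$ as in Section 1.3. The stabilizers of members of $\LL$ need not be Morse, and infinitely many members can pass through a parabolic point. We therefore argue in $Z$.

\begin{lemma}\label{triple}
Let $T_n$ be a sequence of triples of distinct points of $Z$. After passing to a subsequence and translating each $T_n$ by an element of $G$, one of the following holds.\\
a) $T_n$ converges to a triple of distinct points.\\
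b) There is a parabolic point $p$ such that, for each compact $Q\subset Z\setminus\{p\}$ and all large $n$, no $G_p$-translate of $Q$ contains two points of $T_n$.
\end{lemma}

\begin{pf}
Choose $c_n\in X$ uniformly close to all three sides of an ideal triangle with vertices $T_n$. If a subsequence of the $c_n$ can be translated into a bounded set, then (a) holds. Otherwise we can arrange that all $c_n$ lie in the horoball $B$ at one parabolic point $p$, with $d(c_n,X\setminus B)\to\infty$. Then $g_n^{-1}c_n\to p$ for any $g_n\in G_p$. If $g_nQ$ contains two points of $T_n$, then $g_n^{-1}c_n$ is uniformly close to a geodesic with both ends in $Q$. The union of these geodesics does not accumulate at $p$, so (b) holds.
\end{pf}

\begin{lemma}\label{chain}
Let $p$ be parabolic and $k\ge0$. There is a compact $Q\subset Z\setminus\{p\}$ with the following property. If $\Lambda_0,\dots,\Lambda_k\in\LL$ avoid $p$ and consecutive ones meet, then their union lies in a $G_p$-translate of $Q$.
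\end{lemma}

\begin{pf}
Choose a compact $Q_0$ with $G_pQ_0=Z\setminus\{p\}$. Consider the members of $\LL$ that meet $Q_0$ and avoid $p$. All but finitely many have diameter less than half the distance from $Q_0$ to $p$. So they all lie in one compact set $Q_1\subset Z\setminus\{p\}$, and each $\Lambda_i$ lies in a $G_p$-translate of $Q_1$. Only finitely many such translates meet any given one. The lemma follows by induction on $k$.
\end{pf}

\begin{prop}\label{dyn}
Let $C$ be prime and let $\phi_n:C\to C(\LL)$ be isomorphisms. After passing to a subsequence and composing with elements of $G$, the sequence $\phi_n(u)$ is eventually constant for every vertex $u$.
\end{prop}

\begin{pf}
By Lemma \ref{pattern}(1), $C$ has three pairwise nonadjacent vertices $a,b,c$. Form a triple $T_n$ by choosing a point from each of $\phi_na$, $\phi_nb$ and $\phi_nc$. Apply Lemma \ref{triple}, translating $\phi_n$ along with $T_n$.

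Suppose that (b) holds. Pass to a subsequence such that, for each vertex $u$, the statement $p\in\phi_nu$ is eventually true or eventually false. Let $\sigma$ be the set of $u$ for which it is eventually true. Every finite subset of $\sigma$ is sent to a simplex by some $\phi_n$, so $\sigma$ is a simplex. Two of $a,b,c$ lie outside $\sigma$, and they are joined by a path in $C\setminus\sigma$. For large $n$, Lemma \ref{chain} applies to the image of this path under $\phi_n$. It puts two points of $T_n$ in a $G_p$-translate of a fixed compact set, contradicting (b).

So (a) holds. Recall that only finitely many members of $\LL$ have diameter above any given positive bound. We may therefore pass to a subsequence such that each vertex $u$ is of one of two types. Either $\phi_nu$ is eventually constant, and we call $u$ {\em large}, or $\phi_nu$ converges to a single point $\xi(u)$, and we call $u$ {\em small}.

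Suppose that there is a small vertex. Let $W$ be a component of the graph induced on the small vertices. Adjacent small vertices have the same limit, so $\xi$ takes a single value $\xi_0$ on $W$. Let $\tau$ be the set of vertices outside $W$ that are adjacent to $W$. Each $u\in\tau$ is large, and the eventual value of $\phi_nu$ is a closed set meeting sets that converge to $\xi_0$. So it contains $\xi_0$. As above, it follows that $\tau$ is a simplex.

Now $W$ is a component of $C\setminus\tau$. By primality, every vertex lies in $W\cup\tau$. Hence two of $a,b,c$ lie in $W$, and two points of $T_n$ converge to $\xi_0$. This contradicts (a), so all vertices are large.
\end{pf}

\begin{theorem}\label{relhyp}
Let $\LL_i$ be a pattern for a finitely generated relatively hyperbolic group $G_i$ ($i=1,2$), with $C(\LL_1)$ prime. There is $K$ such that every isomorphism $C(\LL_1)\to C(\LL_2)$ is induced by a $K$-quasi-isometry. The group $\Aut C(\LL_1)$ is locally compact, contains the image of $G_1$ as a uniform lattice, and is realized by isometries of a locally finite graph.
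\end{theorem}

\begin{pf}
By Proposition \ref{dyn}, no infinite sequence of isomorphisms has pairwise $G_2$-inequivalent restrictions to a finite set. So the set of isomorphisms is bounded. The same holds for their inverses and for $\Aut C(\LL_1)$. Pairs of nonadjacent vertices are bases by Lemma \ref{pattern}(2), and isomorphisms preserve such pairs. Apply Propositions \ref{sm} and \ref{model}.
\end{pf}

\begin{cor}[Topological pattern rigidity]\label{top}
Suppose in addition that $G_1,G_2$ are hyperbolic, with $\LL_i$ in $\partial G_i$. Then each isomorphism $C(\LL_1)\to C(\LL_2)$ is induced by a unique homeomorphism $\partial G_1\to\partial G_2$. Every homeomorphism carrying $\LL_1$ onto $\LL_2$ is the boundary map of a $K$-quasi-isometry.
\end{cor}

\begin{pf}
If $q$ induces $\phi$, then $\partial q(\Lambda)=\phi(\Lambda)$ for all $\Lambda\in\LL_1$. A homeomorphism carrying $\LL_1$ onto $\LL_2$ induces an isomorphism of the complexes. Both statements now follow from Lemma \ref{pattern}(1).
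\end{pf}

\subsection{Spheres and Symmetric Spaces of Rank One}

The Hilbert--Smith conjecture states that a second countable locally compact group acting faithfully and continuously on a connected manifold is a Lie group. This is classical in dimensions at most two, is due to Pardon \cite{Par13} in dimension three, and is proved in all dimensions in \cite{OAI26}. Its use in pattern rigidity is an idea of Mj \cite{Mj12}. What Theorem \ref{relhyp} supplies is the local compactness.

\begin{prop}\label{discrete}
Let $G$ be hyperbolic with $\partial G$ a sphere, and let $\LL$ be a pattern in $\partial G$ with $C(\LL)$ prime. Then the image of $G$ has finite index in $P=\Aut C(\LL)$.
\end{prop}

\begin{pf}
By Corollary \ref{top}, $P$ acts faithfully on $\partial G$. To check continuity, let $\phi_n\to1$, and let $q_n$ be $K$-quasi-isometries inducing $\phi_n$. Eventually $\phi_n$ fixes a base, so $q_n(1)$ is bounded by (\ref{basept}) and Lemma \ref{finite}. Hence the maps $\partial q_n$ form a precompact set of homeomorphisms. Any limit preserves each member of $\LL$, and so is the identity.

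Therefore $P$ is a Lie group. It is totally disconnected, hence discrete, and a uniform lattice in it has finite index.

If $G$ is a uniform lattice in a rank one Lie group, the Hilbert--Smith conjecture is not needed. By Furman's theorem \cite{Fur01}, a second countable locally compact group containing $G$ as a uniform lattice has a closed finite index subgroup $P_0$, with a compact normal subgroup $N$, such that $P_0/N$ is a Lie group. In our case $P_0$ acts cocompactly on the graph $Y$, so $N$ moves the vertices of $Y$ a bounded distance. Thus $N$ acts trivially on $\partial G$ and is trivial.
\end{pf}

\begin{theorem}\label{sphere}
Let $G$ be a hyperbolic group whose boundary is a sphere, and let $H$ be quasiconvex with $C=C(G,H)$ connected. If $C$ is prime and $H$ is the full stabilizer of its limit set, then the image of $G$ has finite index in $\Aut C$. Otherwise $\Aut C$ is uncountable.
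\end{theorem}

\begin{pf}
The first statement is Proposition \ref{discrete}. If $C$ is not prime, use Proposition \ref{twist}. If $H$ is smaller than the stabilizer of its limit set, then each of the infinitely many translates of that set is the limit set of at least two cosets. Permuting the cosets arbitrarily within each such class gives uncountably many automorphisms.
\end{pf}

In the next theorem, metrics are scaled to have maximal curvature $-1$.

\begin{theorem}\label{mostow}
Let $G_i$ be a lattice, uniform or not, in the isometry group of a rank one symmetric space $X_i\neq\Hyp^2$ of noncompact type. Let $\LL_i$ be a pattern for $G_i$, with $C(\LL_1)$ prime. Then every isomorphism $C(\LL_1)\to C(\LL_2)$ is induced by an isometry $X_1\to X_2$.
\end{theorem}

\begin{pf}
By Theorem \ref{relhyp}, an isomorphism $\phi$ is induced by a quasi-isometry $q:G_1\to G_2$. Here a lattice is uniform exactly when it is hyperbolic, so both or neither are uniform.

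Suppose that neither is. By Schwartz's theorem \cite{Sch95}, $q$ is at bounded distance, on an orbit, from an isometry $\iota:X_1\to X_2$. Taking limit sets of cosets gives $\iota\Lambda=\phi\Lambda$ for all $\Lambda\in\LL_1$.

Suppose that both are. By the lattice case of Proposition \ref{discrete}, conjugation by $\phi$ gives an isomorphism $G_1'\to G_2'$ between torsion-free finite index subgroups. By Mostow's theorem \cite{Mos73}, this isomorphism is conjugation by an isometry $\iota$. For $\Lambda\in\LL_1$, the sets $\iota\Lambda$ and $\phi\Lambda$ have the same stabilizer in $G_2'$. Each is the limit set of that stabilizer, so they are equal.
\end{pf}

\subsection{Sphere Packings}

A {\bf Kleinian sphere packing} \cite{KK23} is a family of at least three disjoint open round balls in $S^n$ whose complement is the limit set of a finitely generated geometrically finite Kleinian group. Its tangency graph joins two balls when their closures meet. A graph is $3$-connected if it stays connected after deleting at most two vertices.

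Soddy's packing of $S^3$ is an example. It is a union of quintuples of mutually tangent balls, and any two quintuples are joined by a sequence in which consecutive ones share four balls. So its graph is $3$-connected.

\begin{theorem}\label{packing}
Suppose that two Kleinian sphere packings of $S^n$, $n\ge3$, have $3$-connected tangency graphs. Then every isomorphism between these graphs is induced by a M\"obius transformation.
\end{theorem}

\begin{pf}
Consider first one packing, with group $G$ and limit set $Z$. The group is relatively hyperbolic, and we take $X\subset\Hyp^{n+1}$ to be the convex hull of $Z$. Let $\LL$ be the family of boundary spheres.

\smallskip
\noindent{\bf Step 1:} {\it $\LL$ is a pattern, and $C(\LL)$ is prime.}

By volume, only finitely many spheres have diameter above a given positive bound. For some $\epsilon>0$, any two distinct points of $Z$ can be translated to be $\epsilon$ apart. So $\LL$ has finitely many orbits.

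Given $x\in\Lambda\in\LL$, take $x_k\to x$ in $\Lambda\setminus\{x\}$, and $g_k\in G$ with $g_kx$ and $g_kx_k$ at least $\epsilon$ apart. After passing to a subsequence, $g_k\Lambda=g_1\Lambda$. The elements $g_1^{-1}g_k$ stabilize $\Lambda$ and are not equicontinuous at $x$. So $\Lambda$ is the limit set of its stabilizer.

No three spheres have a common point. Hence $C(\LL)$ is the tangency graph, and it is prime.

\smallskip
\noindent{\bf Step 2:} {\it Every cusp has rank at least $n-1$.}

Put a cusp of rank $k$ at $\infty$. Then $Z\cap\R^n$ lies in a bounded neighborhood $U$ of a $k$-plane. If $k\le n-2$, then $\R^n\setminus U$ is connected, and so lies in one ball of the packing. The complement of that ball lies in $U\cup\{\infty\}$, so it is a bounded Euclidean ball. This contradicts $\infty\in Z$.

\smallskip
\noindent{\bf Step 3:} {\it Conclusion.}

By Theorem \ref{relhyp}, an isomorphism $\phi$ is induced by a quasi-isometry $q:G_1\to G_2$. By Step 2, the maximal parabolic subgroups are virtually abelian of rank at least two. A quasi-isometrically embedded copy of such a group lies uniformly close to a peripheral coset \cite[Theorem 1.7]{DS05}. So $q$ matches the peripheral cosets of $G_1$ and $G_2$ up to uniformly bounded Hausdorff distance.

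A cusp region of $X_i$ of rank $k$ is at finite Hausdorff distance from a horoball $\R^k\times[1,\infty)$ in $\Hyp^{k+1}$. Extending $q$ over these by $(x,t)\mapsto(q(x),t)$ gives a quasi-isometry $X_1\to X_2$. This is the extension argument of \cite{Sch95}; see \cite{HH20} for its general form. The boundary map $f:Z_1\to Z_2$ is quasisymmetric, and $f(\Lambda)=\phi(\Lambda)$ for each sphere $\Lambda$.

The set $Z_1$ has measure zero \cite{Tuk84}. Bonk, Kleiner and Merenkov \cite[Theorem 1.1]{BKM09} call the complement of at least three disjoint open balls in $S^n$ a Schottky set. They prove that a quasisymmetry from a Schottky set of measure zero onto another Schottky set is the restriction of a M\"obius transformation. This applies to $f$.
\end{pf}

\subsection{Two Examples}

The first example shows that primality cannot be dropped from Theorem \ref{sphere}, nor the splitting hypothesis from Theorem \ref{scale}.

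\begin{eg}
For every $n\ge2$ there is a closed hyperbolic $n$-manifold $M$ containing an embedded, two-sided, nonseparating, connected totally geodesic hypersurface $\Sigma$ \cite{Mil76}. Let $G=\pi_1M$ and $H=\pi_1(M\setminus\Sigma)$. The cosets of $H$ correspond to the convex regions into which the lifts of $\Sigma$ cut $\Hyp^n$. Distinct lifts have disjoint spheres at infinity. So two regions have a common ideal point exactly when they are adjacent. Thus $C(G,H)$ is the Bass--Serre tree. It is connected and regular of infinite valence, and its automorphism group is uncountable.
\end{eg}

The second shows that for general hyperbolic groups, ``uniform lattice'' in Theorem \ref{char} cannot be improved to ``finite index''.

\begin{eg}
Let
$$G=\langle x,\rho\mid x^3,\ \rho^6,\ [x,\rho x\rho^{-1}]\rangle,\qquad x_i=\rho^ix\rho^{-i},\qquad H=\langle x_0,x_1,x_2,x_3\rangle .$$
Then $G=\Pi\rtimes\Z/6$, where $\Pi=\langle x_0,\dots,x_5\rangle$ is the graph product of copies of $\Z/3$ over a hexagon. The group $\Pi$ acts simply transitively on the chambers of a thick right-angled hyperbolic building, whose group $A$ of type-preserving automorphisms is uncountable \cite{Bou97}. So $G$ is hyperbolic. The subgroup $H$ is a retract of $\Pi$, hence quasiconvex, and it has infinite index. Since $x\in H$, and $H\cap\rho H\rho^{-1}$ contains the infinite group $\langle x_1,x_3\rangle$, the complex $C(G,H)$ is connected.

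The group $G$ has property FA. Indeed, in an action on a tree, $x$ and $\rho$ have nonempty fixed subtrees $T_x$ and $T_\rho$. If these were disjoint, then $T_x$ and $\rho T_x$ would be disjoint too. This is impossible, as $x$ and $\rho x\rho^{-1}$ generate a finite group. By Corollary \ref{auto}, $C(G,H)$ is prime.

The cosets of $H$ correspond to the residues of types $\{i,\dots,i+3\}$, $i\in\Z/6$, and $C(G,H)$ is the nerve of their limit sets. So $A$ acts on $C(G,H)$. The action is faithful, because each chamber is the intersection of the six such residues that contain it. Hence $\Aut C(G,H)$ is uncountable.
\end{eg}

Two problems remain.

\medskip
\noindent{\bf Question 1:} Let $H$ be a malnormal quasiconvex subgroup of a hyperbolic group $G$ with property FA. Are the pattern preserving quasi-isometries uniform? By Theorem \ref{scale}, it is enough to bound the distance between the images of cosets at distance one.

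\medskip
\noindent{\bf Question 2:} Let $G$ be an irreducible uniform lattice of higher rank, and let $H$ be the stabilizer of a periodic maximal flat. If $C(G,H)$ is connected, does the image of $G$ have finite index in $\Aut C(G,H)$?

\end{document}
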